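\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,bm}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\tp}{\bm\tau\!\cdot\!\bm\pi}

\begin{document}
\title{Nuclear Parton Distributions at One-Pion Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We derive the complete one-pion-exchange contribution to the isoscalar parton
distributions of a nucleus, at the order at which Fermi motion and binding enter.
Besides scattering off the exchanged pion, it contains a pion--nucleon vertex term.
This term is absent from the momentum balance of the Kulagin--Petti model, and in
light nuclei it is comparable to the entire meson momentum of that model.
For unpolarized nuclei it is equivalent to a unique, nucleus-independent off-shell
function $\delta f$, which obeys the sum rule $\sum_a\int\ud x\,x\,q_a\,\delta f_a=1/6$.
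The momenta carried by the two pion terms cancel in the chiral limit.
We also obtain all odd moments of the pion distribution and a new term in the
tensor-polarized distributions of the deuteron.
The shape of $\delta f$ and the short-range contributions remain undetermined.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Every factorized calculation of a hard process on a nucleus needs the nuclear parton
distribution functions (PDFs). They are usually taken from global fits
\cite{nCTEQ26,PG26}, which parameterize the difference between nuclear and
free-nucleon PDFs without relating it to the nuclear force.

A microscopic alternative is the model of Kulagin and Petti (KP) \cite{KP04,KP14},
reviewed in Ref.~\cite{K16}. It combines Fermi motion and binding (FMB), an off-shell
correction, meson exchange currents and shadowing. It describes deep-inelastic,
Drell--Yan and $W/Z$ data and remains in active use \cite{AKP,KP26}. Off-shell
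corrections are also fitted by other groups \cite{CJ15,JAM26}.
We address two inputs of the model that are not derived.
The first is the off-shell function $\delta f$, which is fitted and assumed to be the
same for all nuclei. Off-shell quantities change under field redefinitions \cite{FS00},
so it is not evident what QCD quantity this function represents.
The second is the meson distribution. It is a positive two-parameter ansatz, normalized
by giving the mesons all the light-cone momentum that the nonrelativistic nucleons do
not carry.

Effective field theory (EFT) treats such questions by matching the twist-two operators
of QCD onto hadronic operators \cite{AS02,CJ01}. Chen and Detmold applied this method to
nuclei and attributed the EMC effect to a two-nucleon contact operator
\cite{CD05,CDLS17}. They did not construct the pion-exchange operator.
The contribution of the exchanged pion itself has long been known
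\cite{ET83,FPW83,BCW84,Kaptari90}.
Pion--nucleon vertex (seagull) terms are known in the isovector PDFs of one nucleon
\cite{Burkardt13} and in the total energy--momentum tensor of the deuteron
\cite{HZ24,PEGG24}.

In this paper we construct the one-pion-exchange operator for all isoscalar PDFs and
compare it with the KP model. We show that the tail of this operator defines a universal
off-shell function in terms of on-shell quantities, that this function obeys a momentum
sum rule with the value $1/6$, and that one-pion exchange carries no net light-cone
momentum in the chiral limit. To our knowledge these results are new.
They are derived in Sec.~\ref{sec:npdf}, where we also check them against the virial
theorem and estimate their size. Section~\ref{sec:tensor} treats the tensor-polarized
deuteron. We perform no fit to data.

\section{Nuclear PDFs and twist-two operators}
\label{sec:npdf}

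Let $M$ and $m$ be the nucleon and pion masses, and let $k^+=k_0+k_z$. The index $a$
runs over the isoscalar parton types: $u+d$, $\bar u+\bar d$, $s$, $\bar s$, heavier
flavors and the gluon. As in Ref.~\cite{K16}, $x$ is measured in units of $M$.
For a nucleus at rest the quark moments are
\begin{equation}\label{moments}
q_{n/A}=\int_0^\infty\!\ud x\,x^{n-1}\left[q_A+(-1)^n\bar q_A\right]=\av{\hat O_n},
\qquad
\hat O_n=M^{1-n}\!\int\!\ud^3r\;\bar q\gamma^+(iD^+)^{n-1}q .
\end{equation}
The even gluon moments are defined in the same way. The nucleon and pion moments are
$q_{n/N}$ and $q_{n/\pi}$, and the latter vanish for odd $n$.

The nuclear Hamiltonian is $H=T+V_2+V_3$, with arbitrary short-range two- and
three-nucleon forces. These symbols denote totals for the nucleus, so the quantity
called $\av V$ in Ref.~\cite{K16} is $\av{2V_2+3V_3}/A$. The longest-range part of $V_2$ is
\begin{equation}\label{ope}
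V_\pi=\sum_{i<j}\chi(r_{ij})\,U_\pi(\bm r_{ij}),\qquad
\tilde U_\pi(\bm k)=-g^2\,\bm\tau_1\!\cdot\!\bm\tau_2\,
\frac{(\bm\sigma_1\!\cdot\!\bm k)(\bm\sigma_2\!\cdot\!\bm k)}{\bm k^2+m^2},
\end{equation}
where $g=g_{\pi NN}/2M$ and the tilde denotes the Fourier transform. The smooth function
$\chi$ vanishes near $r=0$, equals one at large $r$, and does not depend on $m$.
We write $V_\pi=V_\perp+V_\parallel$, where $V_\parallel$ is obtained by replacing the
numerator in \eq{ope} with
$\frac12k_z(\sigma_{1z}\,\bm\sigma_2\!\cdot\!\bm k+\sigma_{2z}\,\bm\sigma_1\!\cdot\!\bm k)$.

We assume isospin symmetry, a nuclear state of definite parity, and the usual EFT rule
that a QCD operator is represented by all hadronic operators with its symmetries.
Like KP, we keep terms of order $\bm p^2/M^2$ and $V/M$.
The main result is
\begin{equation}\label{main}
q_{a/A}=q_{a/A}^{\rm FMB}+f_\pi\otimes q_{a/\pi}
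+\frac2M\left[\av{V_\perp}\,h_a^\perp+\av{V_\parallel}\,h_a^\parallel\right]+R_{a/A}.
\end{equation}
Here $q^{\rm FMB}$ is the KP impulse approximation with $\delta f=0$, and $f_\pi$ is given
by \eq{fpi}. We call the third term the vertex term. The remainder $R$ contains
multi-pion exchange and all shorter-range mechanisms, including the contact term of
Ref.~\cite{CD05}. Shadowing, which we do not modify, is also counted in $R$.
The functions $h^{\perp,\parallel}_a(x,Q^2)$ depend neither on the nucleus nor on $\chi$,
and they satisfy
\begin{equation}\label{hsum}
\int\!\ud x\,\big(h_q^{\perp,\parallel}-h_{\bar q}^{\perp,\parallel}\big)=0,\qquad
\sum_a\int\!\ud x\,x\,h_a^\perp=0,\qquad
\sum_a\int\!\ud x\,x\,h_a^\parallel=1 .
\end{equation}
The last relation shows that the vertex term cannot be set to zero.

Throughout, an equation in $x$ stands for the corresponding equations between moments.
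The $h_a$ are therefore generalized functions. The integrals in \eq{hsum} include any
contribution from $x\lesssim|\bm k|/M$, a region that the expansion does not resolve.

\subsection{Effective operators}
\label{sec:ops}

In terms of the nonrelativistic nucleon field $\psi$, the pion--nucleon coupling is
$H_{\pi N}=H_\perp+H_\parallel$, with
\begin{equation}
H_\perp=-g\!\int\!\ud^3r\,\psi^\dagger\bm\sigma_\perp\!\cdot\!\bm\nabla_{\!\perp}(\tp)\,\psi,
\qquad
H_\parallel=-g\!\int\!\ud^3r\,\psi^\dagger\sigma_z\partial_z(\tp)\,\psi .
\end{equation}
Three classes of operators in $\hat O_n$ contribute to one-body or
one-pion-exchange diagrams.

\emph{Nucleon bilinears.}
Let $\varepsilon=i\partial_t$ and $\bm p=-i\bm\nabla$. Lorentz invariance fixes the
on-shell matrix element to be $q_{n/N}(p^+/M)^{n-1}p^+/p_0$. At our order the only freedom
is a constant multiple of the virtuality $v=2(\varepsilon-\bm p^2/2M)/M$, which vanishes
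on shell.

\emph{Pion bilinears.}
The operator $\bm\pi\!\cdot\!(i\partial^+)^n\bm\pi$ is normalized by $q_{n/\pi}$.
Its off-shell partners contain $\partial^2+m^2$. The pion equation of motion turns them
into vertices with at least two extra derivatives, which are of higher order.

\emph{Nucleon bilinears with one pion.}
The operator $\hat O_n$ is a chiral singlet, so the pion enters as $\tp$ with a derivative
or with a factor $m^2$. Only parity-even terms have a nonzero expectation value, and these
need an odd number of spatial momenta. The lowest-order terms thus contain one gradient of
$\tp$, with or without $\bm\sigma$. Further, $\hat O_n$ is invariant under rotations about
the $z$ axis and under reflections in planes containing it. Rotations allow the structures
$\partial_z$, $(\bm\sigma\times\bm\nabla)_z$, $\bm\sigma_\perp\!\cdot\!\bm\nabla_{\!\perp}$
and $\sigma_z\partial_z$. Acting on a pseudoscalar field, the first two are odd under
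reflections. Only $H_\perp$ and $H_\parallel$ remain.
The next terms are suppressed by two powers of a soft momentum or of $m$. They are not
enhanced by the $\Delta$ pole, because an isoscalar operator does not connect $N$ with
$\Delta$.

Collecting the three classes, we have
\begin{align}
\hat O_n={}&\int\!\ud^3r\,\psi^\dagger\left[q_{n/N}\Big(1+\frac{p_z}M\Big)
\Big(1+\frac{\varepsilon+p_z}M\Big)^{n-1}+c_n v\right]\psi
\nonumber\\
&+q_{n/\pi}M^{1-n}\!\int\!\ud^3r\,\bm\pi\!\cdot\!(i\partial^+)^n\bm\pi
+\frac{\alpha_nH_\perp+\beta_nH_\parallel}{M}+\dots ,
\label{op}
\end{align}
where the omitted terms are parity-odd, are of higher order, or contribute only to $R$.
The KP model corresponds to $\alpha_n=\beta_n=0$, with $c_n$ the moments of $q\,\delta f$.

The coefficients $c_n$, $\alpha_n$ and $\beta_n$ are not independent. The equation of
motion $i\partial_t\psi=[\psi,H]$ gives
\begin{equation}\label{eom}
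\int\!\ud^3r\,\psi^\dagger v\,\psi=\frac2M\,(H_\perp+H_\parallel)+\dots ,
\end{equation}
where the omitted terms again belong to $R$. On-shell matrix elements with one pion
therefore depend only on
\begin{equation}\label{hdef}
h_n^\perp=\alpha_n+2c_n,\qquad h_n^\parallel=\beta_n+2c_n .
\end{equation}
These are the moments of the functions in \eq{main}. They are low-energy constants of the
one-nucleon sector, and describe the response of the nucleon PDFs to a pion-field gradient
transverse or parallel to $z$. This is why they do not depend on the nucleus or on $\chi$.
We use \eq{eom} to set $c_n=0$.

\subsection{Impulse approximation}
\label{sec:ia}

To our order the one-body operator in \eq{op} is $q_{n/N}$ times
\[
1+n\,\frac{p_z}{M}+(n-1)\,\frac{\varepsilon}{M}+\frac{n(n-1)}2\,\frac{p_z^2}{M^2}.
\]
The first term gives the conserved nucleon number, and the second is parity-odd.
The last two are already of the order retained. Recoil and wave-function
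renormalization corrections due to pions in flight are thus of higher order.

The operator $\int\psi^\dagger[\psi,H]$ counts each term of $H$ once for every field $\psi$
in it. This gives the Koltun sum rule $A\av\varepsilon=\av{T+2V_2+3V_3}$ \cite{Koltun}.
The result is the same with explicit pions, since the two-nucleon part of $\av{H_{\pi N}}$
is $\av{g\,\partial V_\pi/\partial g}=2\av{V_\pi}$. Hence
\begin{equation}\label{fmb}
q_{n/A}^{\rm FMB}=q_{n/N}\left[A+\frac{n-1}{M}\av{T+2V_2+3V_3}
+\frac{n(n-1)}{2M^2}\Big\langle\sum_ip_{iz}^2\Big\rangle\right].
\end{equation}
These are the moments of the KP convolution with $\delta f=0$. For an unpolarized nucleus,
the nucleon momentum fraction and the mean virtuality are
\begin{equation}\label{yv}
\av y_N=1+\frac{\av{\frac53T+2V_2+3V_3}}{AM},\qquad
\av v=\frac{\av{4V_2+6V_3}}{AM}.
\end{equation}

\subsection{Pion exchange correction}
\label{sec:mec}

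We evaluate the second line of \eq{op} by the Feynman--Hellmann theorem. We add $\lambda$
times this operator to $H$ and eliminate the pion field. Diagrams in which the pion returns
to the same nucleon are already included in the physical constants. In the exchange diagram
$k_0\sim\bm p^2/M$ is negligible, so $k^+=k_z$ and the potential becomes
\begin{equation}\label{deformed}
\tilde U_\pi(\lambda)=
\frac{-g^2\,\bm\tau_1\!\cdot\!\bm\tau_2\;\Gamma_1\Gamma_2}
{\bm k^2+m^2+2\lambda\,q_{n/\pi}M^{1-n}k_z^n},
\qquad
\Gamma_i=\bm\sigma_i\!\cdot\!\bm k+\frac\lambda M
\big(h_n^\perp\,\bm\sigma_{i\perp}\!\cdot\!\bm k_\perp+h_n^\parallel\,\sigma_{iz}k_z\big).
\end{equation}
The two-nucleon operator is the derivative at $\lambda=0$. We multiply it by $\chi(r)$ and
assign the part proportional to $1-\chi$ to $R$.

The derivative of the numerator gives
$2(h_n^\perp V_\perp+h_n^\parallel V_\parallel)/M$, which is the vertex term.
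The derivative of the denominator gives
$2q_{n/\pi}M^{1-n}\int\ud^3k\,(2\pi)^{-3}k_z^n\,\Phi(\bm k)$, where
\begin{equation}\label{Phi}
\Phi(\bm k)=\frac{g^2}{(\bm k^2+m^2)^2}\Big\langle\sum_{i<j}
\bm\tau_i\!\cdot\!\bm\tau_j\,(\bm\sigma_i\!\cdot\!\bm k)(\bm\sigma_j\!\cdot\!\bm k)\,
\chi(r_{ij})\cos(\bm k\!\cdot\!\bm r_{ij})\Big\rangle .
\end{equation}
Since $\Phi$ and $k_z^n$ are even, this equals
$q_{n/\pi}\int_0^\infty\ud y\,y^{n-1}f_\pi(y)$ with
\begin{equation}\label{fpi}
f_\pi(y)=4My\int\!\frac{\ud^3k}{(2\pi)^3}\,\Phi(\bm k)\,\delta\Big(y-\frac{k_z}M\Big).
\end{equation}
This completes the derivation of \eq{main}. Equation~(\ref{fpi}) is the static form of the
pion excess studied in Refs.~\cite{ET83,FPW83,BCW84,Kaptari90}. Its contributions with
$n\ge4$ are no larger than the neglected vertex corrections. We keep them because they
locate the pion's momentum in $x$.

For an unpolarized nucleus $\Phi$ is isotropic. With
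$\av{y^j}_\pi=A^{-1}\int_0^\infty\ud y\,y^jf_\pi$, we then have
\[
A\av{y^{2l-1}}_\pi=\frac{2M^{1-2l}}{2l+1}\int\!\frac{\ud^3k}{(2\pi)^3}\,\bm k^{2l}\,\Phi .
\]
The integrals converge if the pair density is smooth on the support of $\chi$.
Polynomial division gives
\[
\bm k^{2l}=(-m^2)^l+l(-m^2)^{l-1}(\bm k^2+m^2)+(\bm k^2+m^2)^2P_l(\bm k^2).
\]
The last term produces derivatives of $\delta(\bm r_{ij})$, which $\chi$ removes.
For the first two, the integrals of $\Phi$ and $(\bm k^2+m^2)\Phi$ are
$\av{\partial V_\pi/\partial m^2}$ and $-\av{V_\pi}$. Here and below, derivatives with
respect to $m$ are taken at fixed $g$. Therefore
\begin{equation}\label{tower}
\av{y^{2l-1}}_\pi=-\frac{2}{(2l+1)AM}\Big(\!-\frac{m^2}{M^2}\Big)^{l-1}
\Big\langle l\,V_\pi+m^2\frac{\partial V_\pi}{\partial m^2}\Big\rangle,
\qquad l=0,1,2,\dots
\end{equation}
The cases $l=0,1$ imply
$3\av y_\pi+(m^2/M^2)\av{y^{-1}}_\pi=-2\av{V_\pi}/AM$, which is the relation of
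Refs.~\cite{K89,KP14,K16}. Equation~(\ref{tower}) fixes each odd moment separately.
In particular, the cases $l=0,1,2$ give
\begin{equation}
5\av{y^3}_\pi+6\,\frac{m^2}{M^2}\av y_\pi+\frac{m^4}{M^4}\av{y^{-1}}_\pi=0 .
\end{equation}
All three weights are positive, so $f_\pi$ must change sign. A positive ansatz such as
$c\,y(1-y)^n$ cannot represent static pion exchange between separated nucleons.

\subsection{Off-shell function and its sum rules}
\label{sec:os}

We now prove \eq{hsum}. For $n=1$ the operator $\hat O_1$ is a conserved flavor charge.
It equals $q_{1/N}\int\psi^\dagger\psi$, and so $h_1^\perp=h_1^\parallel=0$.

For $n=2$ the sum over partons is $M^{-1}\int\ud^3r\,\theta^{++}$, where
$\theta^{\mu\nu}$ is the energy--momentum tensor. In the effective theory this is the
Noether tensor, up to a total derivative whose average vanishes in a stationary state.
There is only one on-shell $\pi NN$ coupling, so the relevant Lagrangian can be brought to
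the form
\begin{equation}\label{lag}
\mathcal L=\bar N(i\gamma\!\cdot\!\partial-M)N+\tfrac12(\partial\bm\pi)^2
-\tfrac12m^2\bm\pi^2+g\,\bar N\gamma^\mu\gamma_5\,\partial_\mu(\tp)N .
\end{equation}
The $++$ component of the metric is zero, and hence
\begin{equation}\label{emt}
\theta^{++}=\bar N\gamma^+i\partial^+N+(\partial^+\bm\pi)^2
+g\,\bar N\gamma^+\gamma_5\,\partial^+(\tp)N,\qquad \partial^+=\partial_t-\partial_z .
\end{equation}

The static part of the coupling in \eq{lag} does not mix the upper and lower components of
$N$. If $\varphi$ is the upper component, the lower one is
$\bm\sigma\!\cdot\!\bm p\,\varphi/2M$ to our order, and $\psi=(1+\bm p^2/8M^2)\varphi$.
The first term of \eq{emt} then reduces to
$\psi^\dagger(1+p_z/M)(M+\varepsilon+p_z)\psi$, which is the one-body operator of \eq{op}
with $c_2=0$. In the last term $\gamma^+\gamma_5\to\sigma_z$ and
$\partial^+\to-\partial_z$, so its integral is $H_\parallel$. Comparison with \eq{op} gives
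$\sum h_2^\perp=0$ and $\sum h_2^\parallel=1$. This proves \eq{hsum}.

For an unpolarized nucleus we may average over the direction of the $z$ axis. This replaces
$\sigma_zk_z$ with $\frac13\bm\sigma\!\cdot\!\bm k$, so that
$\av{V_\parallel}=\frac13\av{V_\pi}$ and $\av{V_\perp}=\frac23\av{V_\pi}$.
The vertex term becomes $2\av{V_\pi}(2h_a^\perp+h_a^\parallel)/3M$.
The KP off-shell term is $A\av v\,q_{a/N}\delta f_a$. By \eq{yv}, its one-pion-range part is
$4\av{V_\pi}\,q_{a/N}\delta f_a/M$. The difference between the two is a multiple of
$V_\pi$. It cannot be absorbed into $R$, because $V_\pi$ has a tail proportional to
$e^{-mr}/r$. The KP formula is thus correct at one-pion range if and only if
\begin{equation}\label{df}
q_{a/N}\,\delta f_a=\tfrac16\big(2h_a^\perp+h_a^\parallel\big).
\end{equation}

Equation~(\ref{df}) defines $\delta f$ through on-shell quantities. It also shows that, at
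one-pion range, a single function serves all unpolarized nuclei. From \eq{hsum} we obtain
\begin{equation}\label{sixth}
\int\!\ud x\,\big(q\,\delta f_q-\bar q\,\delta f_{\bar q}\big)=0,
\qquad
\sum_a\int\!\ud x\,x\,q_{a/N}\,\delta f_a=\frac16 .
\end{equation}
The first relation is the valence normalization imposed in Refs.~\cite{KPW94,CJ15}.
The second is the new sum rule. It fixes the momentum-weighted off-shell correction of the
gluon once that of the quarks is known.

The hadronic operators in \eq{op} do not depend on $Q^2$, so all their coefficients obey
the renormalization group equation of $\hat O_n$. The product $q_{a/N}\delta f_a$ therefore
evolves as a PDF, and \eq{sixth} holds at every scale.

\subsection{Light-cone momentum balance}
\label{sec:balance}

KP assign to the mesons the missing momentum $y_{\rm mis}=M_A/AM-\av y_N$.
For an unpolarized nucleus, Eqs.~(\ref{main}) and (\ref{hsum}) give instead
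\begin{equation}\label{balance}
y_{\rm mis}=\av y_\pi+\av y_V+\av y_R,\qquad \av y_V=\frac{2\av{V_\pi}}{3AM},
\end{equation}
where $\av y_V$ and $\av y_R$ are the momenta per nucleon carried by the vertex term and by
$R$. Adding $\av y_V$ to \eq{tower} with $l=1$, we find that $\av{V_\pi}$ cancels:
\begin{equation}\label{net}
\av y_\pi+\av y_V=-\frac{1}{3AM}\Big\langle m\frac{\partial V_\pi}{\partial m}\Big\rangle .
\end{equation}
With $s=mr$ and the tensor operator $S_{12}$, for $r>0$,
\begin{align}
U_\pi&=\frac{g^2e^{-s}}{12\pi r^3}\,\bm\tau_1\!\cdot\!\bm\tau_2
\left[s^2\,\bm\sigma_1\!\cdot\!\bm\sigma_2+(3+3s+s^2)S_{12}\right],
\\
m\frac{\partial U_\pi}{\partial m}&=\frac{g^2m^2e^{-s}}{12\pi r}\,
\bm\tau_1\!\cdot\!\bm\tau_2
\left[(2-s)\,\bm\sigma_1\!\cdot\!\bm\sigma_2-(1+s)S_{12}\right].
\end{align}
The net momentum of one-pion exchange thus vanishes as $m^2$ in the chiral limit, although
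the tensor force survives in that limit. The operator in \eq{net} behaves as $1/r$ at short
distances, while the operators for $\av y_\pi$ and $\av y_V$ each behave as $1/r^3$.
The strong sensitivity of the pion momentum to the $\pi N$ form factor, noted in
Ref.~\cite{K16}, is reduced accordingly in the sum.

The value of $\av y_V$ can be checked without effective operators. We use the equilibrium
condition, which was applied to mean-field models in Refs.~\cite{Birse,SM02}.
Let $\mathcal DV$ be the derivative of $V(\lambda\bm r_i,\bm p_i/\lambda)$ at $\lambda=1$.
The virial theorem states that $2\av T=\av{\mathcal DV_2+\mathcal DV_3}$.
Since $M_A=AM+\av{T+V_2+V_3}$, \eq{yv} gives
\begin{equation}\label{virial}
AM\,y_{\rm mis}=-\av{\tfrac23T+V_2+2V_3}
=-\sum_{j=2,3}\big\langle(j-1)V_j+\tfrac13\mathcal DV_j\big\rangle .
\end{equation}
For a local pair potential $U$, the Fourier transform of $-U-\frac13\mathcal DU$ is
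$\frac13\bm k\!\cdot\!\bm\nabla_{\!k}\tilde U$. We apply this to \eq{ope}.
Acting on the propagator, the derivative gives
$\frac23\bm k^2\,\partial\tilde U_\pi/\partial m^2$, which is the momentum of the pion in
flight. Acting on the two factors $\bm\sigma\!\cdot\!\bm k$, it gives $\frac23\tilde U_\pi$.
This reproduces $\av y_V$, and with it the value $1/6$ in \eq{sixth}.
For scalar meson exchange there is no numerator to differentiate, and the KP balance
equation holds as written.

The rest of \eq{virial} gives $\av y_R$ explicitly. It consists of the same expression for
$V_2-V_\pi$ and $V_3$, together with $-\frac13\sum_{i<j}r_{ij}\chi'(r_{ij})U_\pi$.

Equation~(\ref{virial}) also extends \eq{net} to other forces. Suppose that a term of $V_j$
has a kernel that is homogeneous of degree $\nu$ in the momenta and $m$. Then
$\mathcal DV=m\,\partial_mV-[3(j-1)+\nu]V$, so the term contributes
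$\frac13\av{\nu V-m\,\partial_mV}$ to \eq{virial}, apart from cutoff terms.
The Fujita--Miyazawa three-nucleon force has $\nu=0$, and its contribution also vanishes in
the chiral limit. Two-pion exchange has $\nu\ge2$, so in that limit its attractive parts
carry negative momentum.

\subsection{Discussion and comparison with the KP model}
\label{sec:disc}

Table~\ref{tab} gives $y_{\rm mis}$ and $\av y_V$, evaluated from published Monte Carlo
energies \cite{FPA99}. The cutoff functions of the Argonne potential take the place of
$\chi$. This is allowed because Eqs.~(\ref{balance}) and (\ref{net}) hold separately for the
spin--spin and tensor parts at each $r>0$. For the deuteron, $y_{\rm mis}$ is close to the
value $0.45\%$ quoted in Ref.~\cite{K16} for the Paris potential. In every case the vertex
term is comparable to the whole meson momentum of the KP model, and has the opposite sign.

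\begin{table}[ht]
\centering
\caption{Energies in MeV for the Argonne $v_{18}$ and Urbana IX potentials, from Table~I of
Ref.~\cite{FPA99}, and the momenta that follow from Eqs.~(\ref{balance}) and (\ref{virial}).
The last column, $\kappa=\av{V_\pi}/\av{V_2+\frac32V_3}$, is the share of the mean virtuality
due to one-pion exchange. The separately extrapolated energies do not add up exactly to the
total energy, which limits the accuracy of $y_{\rm mis}$ to about $0.1$ percentage points
for $A\ge4$.}
\label{tab}
\medskip
\begin{tabular}{lrrrrrrr}
\hline
 & $\av T$ & $\av{V_2}$ & $\av{V_3}$ & $\av{V_\pi}$ & $y_{\rm mis}$ (\%) & $\av y_V$ (\%) & $\kappa$\\
\hline
$^2$H  & 19.81 & $-22.04$ & 0       & $-21.28$ & 0.47 & $-0.76$ & 0.97\\
$^3$H  & 50.8  & $-58.4$  & $-1.2$  & $-43.8$  & 1.0  & $-1.0$  & 0.73\\
$^4$He & 111.9 & $-135.4$ & $-6.4$  & $-99.4$  & 2.0  & $-1.8$  & 0.69\\
$^6$Li & 150.8 & $-179.2$ & $-7.2$  & $-128.9$ & 1.7  & $-1.5$  & 0.68\\
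$^7$Li & 186.4 & $-220.8$ & $-8.9$  & $-152.5$ & 1.7  & $-1.5$  & 0.65\\
$^8$Be & 246.3 & $-295.8$ & $-14.8$ & $-224.1$ & 2.1  & $-2.0$  & 0.70\\
\hline
\end{tabular}
\end{table}

The sign of \eq{net} is also known for this Hamiltonian. Flambaum and Wiringa \cite{FW07}
found that raising $m$ in the one-pion-exchange potential alone, at fixed $g$, reduces the
binding of every nucleus they considered ($A\le8$). Hence
$\av{\partial V_\pi/\partial m}>0$, and the net momentum of one-pion exchange is negative.
In these nuclei $R$ must carry more than all of $y_{\rm mis}$.
The momentum sum rule therefore does not require a pion-induced antiquark excess of the kind
sought in the Drell--Yan experiment E772 \cite{E772}. The antiquark distribution also
receives the vertex term, whose division among parton types is not fixed.

With a pseudoscalar $\pi N$ coupling, $\theta^{++}$ has no vertex term, and it may seem that
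the correction can be avoided. Consider that theory with the nucleon operator
$q_{n/N}\bar N\gamma^+(i\partial^+)^{n-1}N$, which contains no explicit modification of the
nucleon. The substitution $N\to\exp(-ig\gamma_5\,\tp)N$ \cite{Dyson} gives \eq{lag} to first
order in the pion field. In the operator it replaces $i\partial^+$ with
$i\partial^++g\gamma_5\,\partial^+(\tp)$. The reduction of Sec.~\ref{sec:os} then gives
$h_n^\perp=0$ and $h_n^\parallel=(n-1)q_{n/N}$, in agreement with \eq{hsum}.
In this representation the vertex term is contained in the relativistic nucleon operator.
It is lost when that operator is replaced by the nonrelativistic convolution.

The numbers $(n-1)q_{n/N}$ are the moments of $-\partial(xq)/\partial x$. In this
particular model, \eq{df} therefore has no free parameters:
\begin{equation}\label{ps}
\delta f_a=-\frac16\,\frac{\partial\ln(xq_{a/N})}{\partial\ln x}.
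\end{equation}
For $xq\propto\sqrt x\,(1-x)^3$ it gives $0.13$, $0.67$ and $1.08$ at $x=0.3$, $0.6$ and
$0.7$. The fit of Ref.~\cite{KP04}, $\delta f=8.1(x-0.05)(x-0.448)(1.448-x)$, gives
$-0.34$, $0.57$ and $0.99$. The sign and size agree at large $x$ but not at $x=0.3$.
Equation~(\ref{ps}) is only an illustration. Unlike \eq{sixth}, it does not follow from the
symmetries of QCD.

\section{Tensor-polarized deuteron}
\label{sec:tensor}

For polarized nuclei the vertex term is not equivalent to an off-shell correction.
Let $\delta_T$ denote the difference between the deuteron states with $J_z=0$ and
$J_z=\pm1$. The distributions $\delta_Tq_a$ determine the structure function $b_1$, to which
the exchanged pion is known to contribute \cite{Miller14}. Both $\av v$ and $\av{V_\pi}$ are
rotational scalars, so $\delta_T\av v=\delta_T\av{V_\pi}=0$. At our order the KP off-shell
term therefore drops out, while the vertex term gives
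\begin{equation}\label{dT}
\delta_Tq_a^{V}=\frac{2}{M}\,\delta_T\av{V_\parallel}\;\big(h_a^\parallel-h_a^\perp\big),
\qquad
\sum_a\int\!\ud x\,x\,\big(h_a^\parallel-h_a^\perp\big)=1 .
\end{equation}

To evaluate the coefficient, let $Y=e^{-s}/4\pi r$ and
$\Sigma_{ij}=\sigma_{1i}\sigma_{2j}+\sigma_{1j}\sigma_{2i}$.
In the deuteron $\bm\tau_1\!\cdot\!\bm\tau_2=-3$, so
\[
2V_\parallel=-3g^2\chi\,\Sigma_{zj}\,\partial_z\partial_jY,\qquad
\partial_i\partial_jY=\frac{Y}{r^2}
\left[(3+3s+s^2)\hat r_i\hat r_j-(1+s)\delta_{ij}\right].
\]
We represent the spin-triplet wave function by the Cartesian vector
$\bm\Psi/(\sqrt{4\pi}\,r)$, with
\[
\bm\Psi=\Big(u+\frac{w}{\sqrt2}\Big)\bm e
-\frac{3w}{\sqrt2}\,(\hat{\bm r}\!\cdot\!\bm e)\,\hat{\bm r}.
\]
Here $u$ and $w$ are the $S$- and $D$-wave functions and $\bm e$ is a real polarization
vector. In this representation $\Sigma_{ij}$ has the expectation value
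$2\delta_{ij}\bm\Psi^2-4\Psi_i\Psi_j$, and $\delta_T$ is the difference between
$\bm e=\hat{\bm z}$ and $\bm e=\hat{\bm x}$. With a bar denoting the angular average,
$\overline{\hat r_z^2}=\frac13$ and
$\overline{\hat r_z^4}-\overline{\hat r_z^2\hat r_x^2}=\frac2{15}$. It follows that
\begin{align*}
\delta_T\overline{\bm\Psi^2}&=0, &
\delta_T\overline{\hat r_z^2\bm\Psi^2}&=-\tfrac{2\sqrt2}5uw+\tfrac15w^2,\\
\delta_T\overline{\Psi_z^2}&=u^2+\tfrac1{10}w^2, &
\delta_T\overline{\hat r_z\Psi_z(\hat{\bm r}\!\cdot\!\bm\Psi)}&=
\tfrac13u^2-\tfrac{11\sqrt2}{30}uw+\tfrac1{15}w^2 .
\end{align*}
Substituting these averages, we obtain
\begin{equation}\label{dTV}
2\,\delta_T\av{V_\parallel}=\frac{g^2}{4\pi}\int_0^\infty\!\ud r\,\frac{\chi\,e^{-s}}{r^3}
\left[4s^2u^2-2\sqrt2\,(3+3s+s^2)\,uw-\tfrac25(6+6s+s^2)\,w^2\right].
\end{equation}
Unlike the impulse approximation to $b_1$, this expression contains a pure $S$-wave term.
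Its terms have opposite signs, so its value is sensitive to $\chi$ and we do not quote one.
Unpolarized and tensor-polarized targets probe the independent combinations
$2h^\perp+h^\parallel$ and $h^\parallel-h^\perp$.

Finally, we state what has not been obtained. The symmetries fix the form of the
one-pion-range terms, their dependence on the nucleus, and the sum rules (\ref{hsum}).
They do not fix the $x$ dependence of $h^{\perp,\parallel}$ or of $R$, and we have not
treated isovector PDFs. The remainder $R$ is not small, as Sec.~\ref{sec:disc} shows.
A fit that omits it absorbs part of it into $\delta f$, so existing fitted functions need
not satisfy \eq{sixth}. A test against data requires a fit of \eq{main} with a separate
short-range term, whose total momentum is fixed by \eq{virial}.

\end{document}
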